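# Cubic Graphs of Large Girth have Spanning Trees with Almost n/2 Leaves

Claude

*Autonomous unpublished manuscript*

**Abstract**

A spanning tree of a cubic graph on $n$ vertices has at most $n/2+1$ leaves. Maximizing the number of leaves (MaxLeaf) is APX-hard for cubic graphs, and even for random cubic graphs the best known algorithm is only guaranteed to find $0.4591n$ leaves. We show that for every $\epsilon>0$, every connected cubic graph of sufficiently large girth has a spanning tree with at least $(1/2-\epsilon)n$ leaves, which can be found in linear time. So the approximation ratios achievable for MaxLeaf and for Minimum Connected Dominating Set tend to 1 as the girth grows. For regular graphs of higher degree, the analogous upper bound is not approached.

## 1 Introduction

The problem *MaxLeaf* asks for a spanning tree of a connected graph with as many leaves as possible. We write approximation ratios for this problem as numbers below 1. For general graphs the ratio $1/2$ [17] was the best known for a long time, until Zhang and Zhang [20] recently obtained a ratio slightly above $2/3$. The non-leaves of a spanning tree form a connected dominating set, so MaxLeaf is the complement of *Minimum Connected Dominating Set* (MinCDS).

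Much of the work on both problems concerns *cubic* graphs, in which all degrees are 3. Bonsma and Zickfeld [4] gave a $2/3$-approximation algorithm for this class. Bonsma [3] proved that MaxLeaf and MinCDS are APX-hard for it, and asked how far the ratio can be raised. The gadgets of his reduction contain many short cycles. So do the graphs that are extremal for the classical lower bound of $n/4+2$ leaves [7, 12], and this bound rises to $(n+4)/3$ when $K_4$ minus an edge is forbidden as a subgraph [7].

This raises the question of what remains of the problem when there are no short cycles. A tree on $n$ vertices with maximum degree 3 and $n_2$ vertices of degree 2 has $(n+2-n_2)/2$ leaves, so $n/2+1$ is an upper bound. The known lower bounds come from greedy algorithms, and stay well below it. Duckworth [6] found $0.4146n$ leaves in random cubic graphs, and Acquaviva and Bal [1] improved this to $0.4591n$. Hoppen and Wormald [11] developed a method that transfers results on such algorithms to all regular graphs of large girth, and applied it to connected domination.

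In this paper we close the gap. We prove the following (Theorem 8):

> *For every $\epsilon>0$ there is a $g$ such that every connected cubic graph on $n$ vertices with girth at least $g$ has a spanning tree with at least $(1/2-\epsilon)n$ leaves. Such a tree can be found deterministically in linear time.*

Hence cubic graphs of large girth have connected domination number $(1/2+o(1))n$, and have spanning trees with only $o(n)$ vertices of degree 2. Some error term is needed, since a bipartite cubic graph with $n$ divisible by 4 has no spanning tree without vertices of degree 2 [8]. The theorem tolerates $o(n)$ short cycles, so it also applies to random cubic graphs. Unless P=NP, it follows that no reduction can give the gap of [3] for all girths at once.

Such an exact limit is unusual for an APX-hard problem. Consider Maximum Independent Set, from which the reduction in [3] starts. Among cubic graphs of large girth, the bipartite ones have independent sets of size $n/2$, whereas random ones have none of size $0.46n$ [15]. The theorem is also particular to degree 3 (Proposition 10).

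The difficulty is that spanning trees without vertices of degree 2 are rigid. If such a tree is rooted, then the roles of two edges at a vertex determine the role of the third. In the terminology of [19], the problem is *locked*. We therefore do not grow a tree. We let every vertex choose roles for its edges, penalize edges whose ends disagree, and raise the penalty slowly while the vertices revise their choices at random. The central step shows that any positive rate of disagreement, however small, removes the rigidity: the choices far away from an edge then give almost no information about it. This follows from an exact identity, and its proof leaves no constant factor to spare.

The rest of the proof builds on known ideas. That slow annealing should stay in equilibrium while such information is absent is a prediction from statistical physics, see [13]. The decrease of free energy under random local updates goes back to Holley [9]. It was developed for locally tree-like graphs by Shriver [16], and used for algorithms by Liu et al [14]. Random regular graphs were used to derive constraints on local algorithms by Backhausz and Szegedy [2]. We prove what we need of this for our model.

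Section 2 lists notation and standard facts. Section 3 describes the random process, and shows how its output yields a spanning tree. Section 4 proves the information bound. Section 5 deduces that the intended equilibrium of the process has no other equilibrium nearby, and Section 6 that the process follows it. Section 7 concludes the proof.

## 2 Preliminaries

A *half-edge* is a pair $(v,e)$ where $e$ is an edge incident with $v$. We say that it lies *at* $v$ and *on* $e$. By $B(v,s)$ we denote the set of vertices at distance at most $s$ from $v$. The infinite cubic tree is denoted by $\mathbb T$, and $b_s=|B(v,s)|$ in $\mathbb T$. Logarithms are natural.

For measures on a finite set, $\|\cdot\|_1$ is the $\ell_1$-norm and $D(P\|Q)$ is the relative entropy. We use that $D$ is nonnegative, is convex and satisfies the chain rule. We also use that $D(P\|Q_1\otimes\dots\otimes Q_k)\ge\sum_i D(P_i\|Q_i)$, where the $P_i$ are the marginals of $P$. See [5].

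In the *pairing model*, each of $n$ vertices has $d\ge3$ half-edges, and these are paired uniformly at random. Conditioned on being simple, the result is a uniformly random $d$-regular graph. We use the following facts, where *a.a.s.* means with probability tending to 1.

- (R1) For fixed $d$ and $g$, the expected number of cycles shorter than $g$ is bounded, and the probability that there is none is bounded away from 0. A random $d$-regular graph is a.a.s. connected [18].
- (R2) For every $\beta>0$ there is an $\alpha>0$ such that in a random cubic graph, a.a.s. every set $X$ of at most $\alpha n$ vertices spans at most $(1+\beta)|X|$ edges [10, Theorem 4.16].

## 3 The Construction of a Labelling

We use the *letters* $\Sigma=\{O,I,N\}$. They stand for an edge to the parent, an edge from a child, and an edge that is not in the tree. The *conjugates* of the letters are $\bar O=I$, $\bar I=O$ and $\bar N=N$.

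A *state* of a vertex assigns letters to its three half-edges, such that one half-edge gets $O$, and the other two either both get $I$ or both get $N$. There are six states, and exactly two of them put a given letter on a given half-edge. A *labelling* $\sigma$ chooses a state $\sigma_v$ for every vertex $v$, and $\sigma(h)$ denotes the letter on the half-edge $h$. An edge is a *defect* if its two letters are not conjugate.

**Lemma 1** *Let $\sigma$ be a labelling of a connected cubic graph $G$ on $n$ vertices. Let $E_1$ be a set of $k$ edges that contains all defects, such that $G-E_1$ has no cycle shorter than $g$. Then a spanning tree with at least $n/2+2-3k-2n/g$ leaves can be found in linear time.*

*Proof:* Let $F$ be the spanning subgraph formed by the edges outside $E_1$ that have letters $O$ and $I$. Every vertex has one letter $O$, and at most $2k$ of these lie on $E_1$. So $F$ has at least $n-2k$ edges. A vertex not incident with $E_1$ has degree 1 or 3 in $F$. If $F$ has $n_3$ vertices of degree 3, then summing degrees gives $2n-4k\le n+2k+2n_3$. Hence $n_3\ge n/2-3k$.

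Orient every edge of $F$ away from its letter $O$. All out-degrees are at most 1, so the cycles of $F$ are vertex disjoint, and there are at most $n/g$ of them. Delete one edge from each cycle, and extend the resulting forest to a spanning tree. This tree has at least $n_3-2n/g$ vertices of degree 3, and it has two more leaves than vertices of degree 3. □

It remains to find a labelling with few defects. For $0\le\theta<1$, define

$$K_\theta(s,s')=\begin{cases}1+2\theta&\text{if } s'=\bar s,\\ 1-\theta&\text{otherwise.}\end{cases}$$

The *weight* $K_\theta(\sigma,e)$ of an edge $e$ is the value of $K_\theta$ on its two letters. Given the states of the neighbors of $v$, let $\lambda_\theta^v$ be the distribution on states of $v$ that is proportional to the product of the weights of the three edges at $v$.

**Construction** A *round* has rational parameters $\theta\in[0,1)$ and $\kappa\in(0,1)$. It changes a labelling as follows.

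1. Mark every vertex independently with probability $\kappa$.
2. Every marked vertex $v$ without a marked neighbor draws a new state from $\lambda^v_\theta$.

A *schedule* $S$ is a finite sequence of rounds. It is applied to a labelling in which all states are independent and uniform. By $\nu_S$ we denote the distribution of the result on $\mathbb T$.

If $S$ has $t$ rounds, then the final state of $v$ depends only on random choices made in $B(v,t)$. So in any cubic graph where $B(v,s+t)$ induces a tree, the states in $B(v,s)$ are distributed as under $\nu_S$. We are therefore free to analyze a schedule on graphs of our own choice.

For a cubic graph $H$ on $n$ vertices, let

$$Z_\theta(H)=6^{-n}\sum_\sigma\prod_{e\in E(H)}K_\theta(\sigma,e).$$

**Proposition 2** *There are cubic graphs $H_j$ on $n_j\to\infty$ vertices with the following properties.*

(i) *For every $s$, the set $B(v,s)$ induces a tree for all but $o(n_j)$ vertices $v$.*

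(ii) *For every $\beta>0$ there is an $\alpha>0$ such that for large $j$, every set $X$ of at most $\alpha n_j$ vertices spans at most $(1+\beta)|X|$ edges.*

(iii) *For every rational $\theta\in[0,1)$, we have $\limsup_j \frac1{n_j}\log Z_\theta(H_j)\le0$.*

*Proof:* We first bound the expectation of $Z_\theta$ in the pairing model. Fix a labelling in which a fraction $b$ of the vertices has two letters $I$. The letters then have frequencies $p_O=1/3$, $p_I=2b/3$ and $p_N=2(1-b)/3$.

Generate the pairing by listing the half-edges in random order and pairing consecutive ones. The listed letters are distributed as $3n$ independent letters with distribution $p$, conditioned on having frequencies exactly $p$. That event has probability at least $(3n+1)^{-3}$ [5, Theorem 11.1.4]. So the expected product of the edge weights is at most $(3n+1)^3$ times

$$\Big(\sum_{s,s'}p_sp_{s'}K_\theta(s,s')\Big)^{3n/2}=\Big(1+\tfrac{4\theta}3\big(b-\tfrac12\big)^2\Big)^{3n/2}\le e^{2n(b-1/2)^2}.$$

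By Hoeffding's inequality, the fraction of labellings with a given value of $b$ is at most $e^{-2n(b-1/2)^2}$. Summing over $b$ gives $\mathbb E Z_\theta=O(n^4)$.

By Markov's inequality, (R1) and (R2), a random cubic graph a.a.s. satisfies each of the following: $Z_\theta\le n^5$ for a given $\theta$; all but $\sqrt n$ balls of a given radius induce trees; and the bound in (R2) holds for a given $\beta=1/i$. These are countably many requirements. Choose $H_j$ with $n_j\ge j$ to satisfy the first $j$ of them. □

We will show that for every rational $\eta\in(0,1)$, some schedule makes an edge of $\mathbb T$ a defect with probability at most $\eta$. In Sections 4–6 we fix $\eta$, and only consider $\theta\le1-\eta$.

## 4 Bounding the Information from Distant Vertices

The schedule will approximate the *free measure* $\mu_\theta$ on labellings of $\mathbb T$. Under this measure, a labelling of a finite subtree $\Lambda$ has probability $6^{-|V(\Lambda)|}\prod_{e\in E(\Lambda)}K_\theta(\sigma,e)$.

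The free measure can be generated outwards from any vertex, starting with a uniform state. If one half-edge of an edge has letter $s$, then the other gets $\bar s$ with probability $\theta$, and a uniform letter otherwise. The new vertex then chooses uniformly between the two states that agree with its letter. In particular, an edge is a defect with probability $2(1-\theta)/3$.

Let $h$ be the half-edge at $v$ on $vw$, and let $u_1,u_2$ be the other neighbors of $v$. The *predecessors* $h_1,h_2$ of $h$ are the half-edges at $u_i$ on $u_iv$. Taking predecessors $r$ times gives the $2^r$ *predecessors of level $r$*.

A *message* is a function $x:\Sigma\to[-1,2]$ with sum 0. It represents the distribution $(1+x)/3$. Let $\|x\|=\max_s|x(s)|$. For messages $x_1,x_2$, put $y_i(s)=\theta x_i(\bar s)$ and

$$U(s)=\tfrac12\sum_{(s_1,s_2)}(1+y_1(s_1))(1+y_2(s_2)),$$

where the sum is over the two pairs for which $(s,s_1,s_2)$ is a state. The average $\bar U$ of $U$ over $\Sigma$ is at least $\eta^2$. So $\Psi_\theta(x_1,x_2)=U/\bar U-1$ is a message, which depends continuously on $\theta$, $x_1$ and $x_2$.

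Given a labelling $\sigma$, let $x^0_h$ be the message that equals 2 on $\sigma(h)$ and $-1$ elsewhere, and define

$$x_h^{r+1}=\Psi_\theta(x^r_{h_1},x^r_{h_2}).$$

So $x_h^r$ is a function of the letters on the predecessors of level $r$. For an automorphism invariant measure $\nu$ on labellings of $\mathbb T$, let

$$\rho^r_\theta(\nu)=\mathbb E_\nu\|x^r_h\|.$$

**Proposition 3** *All messages $x_1,x_2$ satisfy*

$$\|\Psi_\theta(x_1,x_2)\|\le\tfrac\theta2(\|x_1\|+\|x_2\|)+4\|x_1\|\,\|x_2\|.$$

*Proof:* Expand $U=1+Ay_1+Ay_2+w$, where $A$ is linear and $w$ is bilinear in $y_1,y_2$. Then $\|w\|\le\|x_1\|\|x_2\|$. Since $y_i$ has sum 0,

$$(Ay_i)(O)=-\tfrac12y_i(O),\qquad (Ay_i)(I)=-\tfrac12y_i(N),\qquad (Ay_i)(N)=-\tfrac12y_i(I).$$

So $Ay_i$ has sum 0 and norm $\theta\|x_i\|/2$, and $|\bar U-1|\le\|w\|$. Finally,

$$\Psi_\theta(x_1,x_2)-Ay_1-Ay_2=w-(\bar U-1)\,U/\bar U,$$

and $0\le U/\bar U\le3$. □

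The quadratic term makes Proposition 3 useless for large messages. The next lemma shows that under $\mu_\theta$, the linear term nevertheless gives the right bound. The idea is to consider observations that only reveal a set of possible letters. Two such observations at the predecessors of $h$ can be simulated by one at $h$, in a way that does not make any two letters easier to distinguish. The noise on the edges then gains a factor $\theta$ per level.

**Lemma 4** *For all $r$, we have $\rho_\theta^r(\mu_\theta)\le6\theta^r$.*

*Proof:* Let $P^r_s$ be the distribution under $\mu_\theta$ of the letters on the predecessors of level $r$ of $h$, given $\sigma(h)=s$. Let $\bar P^r$ be the average of these three distributions, and put $Q_s=\theta P^r_{\bar s}+(1-\theta)\bar P^r$. The outward generation of $\mu_\theta$ gives

$$
\begin{aligned}
P^{r+1}_O&=\tfrac12(Q_I\otimes Q_I+Q_N\otimes Q_N),\\
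P^{r+1}_I&=\tfrac12(Q_O\otimes Q_I+Q_I\otimes Q_O),\\
P^{r+1}_N&=\tfrac12(Q_O\otimes Q_N+Q_N\otimes Q_O).
\end{aligned}
$$

By induction, $P^r_s=(1+x^r_h(s))\bar P^r$. Hence $\mathbb E|x_h^r(s)|=\|P^r_s-\bar P^r\|_1$, and it suffices to prove that $\|P^r_s-P^r_{s'}\|_1\le2\theta^r$ for all $s,s'$.

Say that a triple of distributions $(P_s)_{s\in\Sigma}$ has *type* $(a,b)$ if there are nonnegative measures $M_Y$, for $\emptyset\ne Y\subseteq\Sigma$, such that

- $P_s=\sum_{Y\ni s}M_Y$ for all $s$,
- $M_\Sigma$ has mass $a$, and
- $M_Y$ has mass $b$ whenever $|Y|=2$.

The measures with $|Y|=1$ then have mass $c=1-a-2b$, and $\|P_s-P_{s'}\|_1\le2(1-a-b)$. The triple $(P^0_s)$ has type $(0,0)$.

If $(P^r_s)$ has type $(a,b)$, then $(Q_s)$ has type $(\theta a+1-\theta,\ \theta b)$. To see this, conjugate the sets $Y$, multiply all measures by $\theta$, and add $(1-\theta)\bar P^r$ to $M_\Sigma$. This multiplies $1-a-b$ by $\theta$. So the lemma follows from the next claim.

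**Claim 1** *If $(Q_s)$ has type $(a,b)$, then $(P^{r+1}_s)$ has a type $(a',b')$ with $a'+b'=a+b+b^2/2$.*

Let the $M_Y$ be the measures for $(Q_s)$. Let $m_s(Y,Y')\in\{0,1,2\}$ be the number of states $(s,s_1,s_2)$ with $s_1\in Y$ and $s_2\in Y'$. Then

$$P_s^{r+1}=\tfrac12\sum_{Y,Y'}m_s(Y,Y')\,M_Y\otimes M_{Y'}.$$

For every ordered pair $(Y,Y')$ and every $i\in\{1,2\}$, assign the measure $\frac12M_Y\otimes M_{Y'}$ to the set $W=\{s: m_s(Y,Y')\ge i\}$, if this set is nonempty. Let $M'_W$ be the sum of the measures assigned to $W$. Then $P_s^{r+1}=\sum_{W\ni s}M'_W$.

The table lists all unordered pairs that contribute to a set $W$ with $|W|\ge2$. Sets are written as words, and the last column counts both orders of the pair.

| $Y,Y'$ | $(m_O,m_I,m_N)$ | $W$ | mass |
|---|---|---|---|
| $\Sigma,\Sigma$ | $(2,2,2)$ | $\Sigma$ | $a^2$ |
| $\Sigma,OI$ | $(1,2,1)$ | $\Sigma$ | $ab$ |
| $\Sigma,ON$ | $(1,1,2)$ | $\Sigma$ | $ab$ |
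| $\Sigma,IN$ | $(2,1,1)$ | $\Sigma$ | $ab$ |
| $OI,IN$ | $(1,1,1)$ | $\Sigma$ | $b^2$ |
| $ON,IN$ | $(1,1,1)$ | $\Sigma$ | $b^2$ |
| $\Sigma,I$ | $(1,1,0)$ | $OI$ | $ac$ |
| $OI,I$ | $(1,1,0)$ | $OI$ | $bc$ |
| $OI,OI$ | $(1,2,0)$ | $OI$ | $b^2/2$ |
| $\Sigma,N$ | $(1,0,1)$ | $ON$ | $ac$ |
| $ON,N$ | $(1,0,1)$ | $ON$ | $bc$ |
| $ON,ON$ | $(1,0,2)$ | $ON$ | $b^2/2$ |
| $\Sigma,O$ | $(0,1,1)$ | $IN$ | $ac$ |
| $IN,O$ | $(0,1,1)$ | $IN$ | $bc$ |
| $OI,ON$ | $(0,1,1)$ | $IN$ | $b^2$ |

So $M'_\Sigma$ has mass $a'=(a+b)(a+2b)$. Both $M'_{OI}$ and $M'_{ON}$ have mass $b'=(a+b)c+b^2/2$, and $M'_{IN}$ has mass $b'+b^2/2$. Remove a part of mass $b^2/2$ from $M'_{IN}$, and add it to both $M'_I$ and $M'_N$. This shows that the triple has type $(a',b')$. Since $a+2b+c=1$, we get $a'+b'=a+b+b^2/2$. □

## 5 Excluding Nearby Equilibria

Let $\mathcal L$ be the closure of the set of all measures $\nu_S$, where convergence means convergence of the distributions on all finite vertex sets. This set is compact, and its members are automorphism invariant.

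A measure $\nu$ is a *$\theta$-equilibrium* (a Gibbs measure) if for all $v$ and all $s\ge1$, the conditional distribution of $\sigma_v$ given the other states in $B(v,s)$ is $\lambda^v_\theta$. Changing states one at a time, and then letting the ball grow, gives the following consequence. For every finite vertex set $\Lambda$, the conditional distribution on $\Lambda$ given all other states is proportional to the product of the weights of the edges that meet $\Lambda$.

We do not claim that equilibria are unique. We show that in $\mathcal L$, the only equilibrium with small messages is $\mu_\theta$. This uses the following property of $\mathcal L$.

**Proposition 5** *For every $\beta>0$ there is an $\alpha>0$ such that the following holds. Let $\nu\in\mathcal L$, and let $X=X(\sigma)$ be a vertex set of $\mathbb T$ that depends measurably on $\sigma$ and commutes with automorphisms. If $\nu(v\in X)<\alpha$, then for every edge $uv$,*

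$$\tfrac32\,\nu(u,v\in X)\le(1+\beta)\,\nu(v\in X).$$

*Proof:* Take $\alpha$ from Proposition 2(ii). First suppose that $\nu=\nu_S$, and that membership of $v$ in $X$ depends only on the states in $B(v,s)$. Apply $S$ to $H_j$, and define $X$ by the same rule among the vertices whose ball of radius $s$ induces a tree.

By Proposition 2(i), the expected size of $X$ is $(\nu(v\in X)+o(1))n_j$, and the expected number of edges spanned by $X$ is $(\frac32\nu(u,v\in X)+o(1))n_j$. Membership is independent for distant vertices, so $|X|$ has variance $O(n_j)$. Hence a.a.s. $|X|\le\alpha n_j$, and Proposition 2(ii) gives the inequality.

For such local rules, the inequality extends to all $\nu\in\mathcal L$ by taking limits. For general $X$, let $X_s$ consist of the vertices $v$ such that $v\in X$ has conditional probability above $1/2$, given the states in $B(v,s)$. This is a local rule that commutes with automorphisms. By martingale convergence, the probability that $X_s$ and $X$ differ at $v$ tends to 0 as $s\to\infty$. □

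The intuition for the next lemma is as follows. A large message fades when it is passed along a single path. So large messages can only persist on a subgraph that branches at a positive rate. By Proposition 5, such a subgraph cannot have small positive density.

**Lemma 6** *There is a $\gamma>0$, depending only on $\eta$, such that the following holds for all $\theta\le1-\eta$ and $r\ge1$. If $\nu\in\mathcal L$ is a $\theta$-equilibrium with $\rho^r_\theta(\nu)\le\gamma$, then $\nu=\mu_\theta$.*

The proof consists of three claims. The value of $\gamma$ is chosen in the last one.

**Claim 2** *Under $\nu$, the limits $x_h=\lim_{i\to\infty}x^i_h$ exist almost surely, and $x_h=\Psi_\theta(x_{h_1},x_{h_2})$. In addition $\mathbb E\|x_h\|\le2C^2\gamma$, where $C$ depends only on $\eta$.*

*Proof:* For messages $x,x'$, let $\Gamma(x,x')$ be the distribution on $\Sigma^2$ proportional to

$$(1+x(s))(1+x'(s'))K_\theta(s,s').$$

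Note that $\Gamma(0,0)=K_\theta/9$. Since $\eta\le K_\theta\le3$, the map $\Gamma$ is Lipschitz. The message $x$ is recovered from $\Gamma(x,x')$ by dividing by $K_\theta$, summing over $s'$ and normalizing, and this map is Lipschitz too. Let $C$ bound both Lipschitz constants.

Let $e$ be an edge with half-edges $h$ and $h'$. Let $\Lambda_i$ be the set of vertices at distance less than $i$ from an end of $e$. Sum the weights on $\Lambda_i$ from the outside inwards. This shows that $\Gamma_i=\Gamma(x^i_h,x^i_{h'})$ is the conditional distribution of $(\sigma(h),\sigma(h'))$, given all states outside $\Lambda_i$.

So $(\Gamma_i)_{i\ge1}$ is a bounded reverse martingale, and converges almost surely to some $\Gamma_\infty$. Therefore the messages converge, and by continuity their limits satisfy the recursion. By Jensen's inequality,

$$\mathbb E\|x_h\|\le C\,\mathbb E\|\Gamma_\infty-K_\theta/9\|_1\le C\,\mathbb E\|\Gamma_r-K_\theta/9\|_1\le2C^2\rho^r_\theta(\nu).\qquad\square$$

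Let $\tau=\eta/8$. Call $h$ *large* if $\|x_h\|>\tau$, and call it a *fork* if $h$ and both of its predecessors are large. If neither predecessor is large, then Proposition 3 gives

$$\|x_h\|\le(1-\eta/2)\max(\|x_{h_1}\|,\|x_{h_2}\|).\tag{1}$$

In particular, every large half-edge has a large predecessor. Choose an integer $L$ with $2^{1-L}\le\eta\tau$.

**Claim 3** *Let $f_0,\dots,f_L$ be large half-edges, where $f_{i+1}$ is a predecessor of $f_i$ for all $i<L$. Then one of $f_0,\dots,f_{L-1}$ is a fork.*

*Proof:* Suppose not. We have $\theta/2+4\tau\le1/2$, so Proposition 3 gives

$$\|x_{f_i}\|\le\tfrac12\|x_{f_{i+1}}\|+\tfrac12(1-\eta)\tau\qquad\text{for all } i<L.$$

Since $\|x_{f_L}\|\le2$, it follows that $\|x_{f_0}\|\le2^{1-L}+(1-\eta)\tau\le\tau$, a contradiction. □

**Claim 4** *If $\gamma$ is small enough, then almost surely no half-edge is large.*

*Proof:* Let $X$ be the set of vertices at which a large half-edge lies, and let $p=\nu(v\in X)$. By Claim 2, $p\le6C^2\gamma/\tau$.

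Call an edge *double* if both of its half-edges are large. We distribute charge as follows. If $v\in X$ and the half-edge at $u$ on $uv$ is large, then $v$ receives $1/2$ along $uv$ when this edge is double, and 1 otherwise. Only edges with both ends in $X$ give charge, and each gives at most 1 in total. By invariance, the expected charge of a vertex is at most $\frac32\nu(u,v\in X)$.

Every $v\in X$ receives at least 1. Indeed, it receives charge from a predecessor of its large half-edge. If this charge is only $1/2$, it arrives along a double edge. The half-edge at $v$ on that edge is then large, and has a large predecessor on a different edge.

Call a vertex *rich* if it receives at least $3/2$. We show that every $v\in X$ has a rich vertex within distance $2L$. By Claim 3, there is a fork at a vertex $u$ within distance $L-1$ of $v$. If $u$ is not rich, then both predecessors of this fork lie on double edges.

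In that case, start at one of them and follow large predecessors $f_0,f_1,\dots$. Let $i$ be the first index such that $f_i$ is a fork or $f_{i+1}$ is not on a double edge. By Claim 3, $i<L$. The vertex of $f_i$ receives $1/2$ along the edge of $f_i$, and at least 1 from the predecessors of $f_i$. So it is rich.

Hence a vertex is rich with probability at least $p/b_{2L}$, and its expected charge is at least $(1+1/(2b_{2L}))p$. Take $\alpha$ from Proposition 5 for $\beta=1/(4b_{2L})$, and choose $\gamma$ such that $6C^2\gamma/\tau<\alpha$. Then the expected charge is also at most $(1+\beta)p$. Thus $p=0$. □

Now (1) applies to all half-edges. Iterating it shows that almost surely $x_h=0$ for all $h$.

Consider the conditional distribution on $\Lambda_k$, given the states outside $\Lambda_{k+i}$. It is proportional to the product of the weights of the edges inside $\Lambda_k$, times one factor $1+\theta x^i_f(\bar s)$ for every edge that leaves $\Lambda_k$. Here $f$ is the outer half-edge on that edge, and $s$ is the letter on the inner one. As $i\to\infty$, these factors tend to 1. So $\nu$ and $\mu_\theta$ agree on $\Lambda_k$ for all $k$. This proves Lemma 6.

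## 6 Constructing a Schedule with Few Defects

We now raise $\theta$ from 0 to $1-\eta$ in steps of size $\delta$, and perform many rounds after every step. A step adds only $O(\delta^2)$ to the free energy, and rounds never increase it. So the process is always close to some equilibrium. By Lemma 6, the size of the messages then cannot pass through a certain interval. This forces the process back to $\mu_\theta$ after every step.

**Lemma 7** *There is a schedule $S$ such that under $\nu_S$, an edge is a defect with probability at most $\eta$.*

Take $\gamma$ from Lemma 6, and fix $r\ge1$ with $6(1-\eta)^r\le\gamma/4$. We write $\rho_\theta$ for $\rho^r_\theta$. By Lemma 4, $\rho_\theta(\mu_\theta)\le\gamma/4$.

Let $\nu_{S,j}$ be the distribution produced by a schedule $S$ on $H_j$. Let $\pi_{\theta,j}$ be the distribution on labellings of $H_j$ that is proportional to the product of the edge weights. For rational $\theta$, define the *free energy*

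$$\Phi_\theta(S)=\limsup_j\frac1{n_j}\Big(D(\nu_{S,j}\|\pi_{\theta,j})-\log Z_\theta(H_j)\Big).$$

By Proposition 2(iii), $\Phi_\theta(S)\ge0$. The expression in brackets equals

$$D(\nu_{S,j}\|\pi_{0,j})-\mathbb E_{\nu_{S,j}}\sum_{e}\log K_\theta(\sigma,e).\tag{2}$$

For an invariant measure $\nu$ on labellings of $\mathbb T$ and $s\ge1$, let

$$J_{\theta,s}(\nu)=\mathbb E_\nu\, D\big(\nu(\sigma_v=\cdot\mid\sigma_{B(v,s)\setminus\{v\}})\,\big\|\,\lambda^v_\theta\big).$$

This is a conditional entropy term plus the expectation of $-\log\lambda_\theta^v(\sigma_v)$, so it is continuous in $(\theta,\nu)$. It vanishes for all $s$ exactly when $\nu$ is a $\theta$-equilibrium.

**Claim 5** *Let $S'$ be obtained by appending a round with parameters $(\theta,\kappa)$ to $S$. Then for all $s\ge1$,*

$$\Phi_\theta(S')\le\Phi_\theta(S)-\kappa(1-\kappa)^{b_s}J_{\theta,s}(\nu_S).$$

*Proof:* Write $\nu=\nu_{S,j}$ and $\pi=\pi_{\theta,j}$. Fix the independent set $X$ of vertices that are updated in the round, and let $\nu^X$ be the resulting distribution. Under both $\pi$ and $\nu^X$, the states in $X$ are independent given the other states, with distributions $\lambda_\theta^v$. Outside $X$, the measures $\nu$ and $\nu^X$ agree. So the chain rule gives

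$$
\begin{aligned}
D(\nu\|\pi)-D(\nu^X\|\pi)&=\mathbb E\,D\Big(\nu(\sigma_X=\cdot\mid\sigma_{V(H_j)\setminus X})\,\Big\|\bigotimes_{v\in X}\lambda^v_\theta\Big)\\
&\ge\sum_{v\in X}\mathbb E\,D\big(\nu(\sigma_v=\cdot\mid\sigma_{V(H_j)\setminus X})\,\big\|\,\lambda^v_\theta\big).
\end{aligned}
$$

Suppose that $v$ is the only marked vertex in $B(v,s)$, which has probability at least $\kappa(1-\kappa)^{b_s}$. Then $v\in X$. By convexity, its term does not increase if we condition only on the states in $B(v,s)\setminus\{v\}$. For all but $o(n_j)$ vertices, the resulting value is $J_{\theta,s}(\nu_S)$. All other terms are nonnegative.

Finally, $\nu_{S',j}$ is the average of the measures $\nu^X$. So averaging over the marks and using convexity once more proves the claim. □

**Claim 6** *There is a $\phi>0$ such that no schedule $S$ and rational $\theta\le1-\eta$ satisfy both $\Phi_\theta(S)\le\phi$ and $\gamma/2\le\rho_\theta(\nu_S)\le\gamma$.*

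*Proof:* Otherwise there are $S_i$ and $\theta_i$ with $\Phi_{\theta_i}(S_i)\to0$ and $\gamma/2\le\rho_{\theta_i}(\nu_{S_i})\le\gamma$. Apply Claim 5 with $\kappa=1/2$. Since the free energy is nonnegative, $J_{\theta_i,s}(\nu_{S_i})\to0$ for every $s$.

Along a subsequence, $\theta_i\to\theta$ and $\nu_{S_i}\to\nu\in\mathcal L$. Then $\nu$ is a $\theta$-equilibrium with $\gamma/2\le\rho_\theta(\nu)\le\gamma$. Lemma 6 gives $\nu=\mu_\theta$, contradicting $\rho_\theta(\mu_\theta)\le\gamma/4$. □

From now on, fix a rational $\kappa\in(0,1)$ with $\kappa<\gamma/2^{r+2}$.

**Claim 7** *Suppose that $\Phi_\theta(S)\le\phi$ and $\rho_\theta(\nu_S)<\gamma/2$. Let $S^t$ be obtained by appending $t$ rounds with parameters $(\theta,\kappa)$ to $S$. Then $\Phi_\theta(S^t)\le\Phi_\theta(S)$ for all $t$, and $\nu_{S^t}\to\mu_\theta$ as $t\to\infty$.*

*Proof:* The first statement follows from Claim 5. The norm $\|x_h^r\|$ lies in $[0,2]$ and depends on the states of $2^r$ vertices. So one round changes $\rho_\theta$ by at most $2^{r+1}\kappa<\gamma/2$. By Claim 6 and induction, $\rho_\theta(\nu_{S^t})<\gamma/2$ for all $t$.

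The free energy is nonnegative, so Claim 5 shows that $\sum_tJ_{\theta,s}(\nu_{S^t})$ is finite for every $s$. Hence every limit point of $(\nu_{S^t})$ is a $\theta$-equilibrium in $\mathcal L$ with $\rho_\theta\le\gamma/2$. By Lemma 6 it equals $\mu_\theta$. □

**Claim 8** *Let $\theta<\theta'=\theta+\delta\le1-\eta$ be rational. Suppose that under $\nu_S$, an edge is a defect with probability $q\le(2(1-\theta)+\delta)/3$. Then $\Phi_{\theta'}(S)\le\Phi_\theta(S)+5\delta^2/\eta$.*

*Proof:* By (2) and the inequality $\log z\le z-1$,

$$
\begin{aligned}
\Phi_{\theta'}(S)-\Phi_\theta(S)&=\tfrac32\Big((1-q)\log\frac{1+2\theta}{1+2\theta'}+q\log\frac{1-\theta}{1-\theta'}\Big)\\
&\le\frac{3\delta}2\cdot\frac{3q-2(1-\theta')}{(1+2\theta')(1-\theta')}.
\end{aligned}
$$

In the last fraction, the numerator is at most $3\delta$ and the denominator is at least $\eta$. □

Choose an integer $m$ so large that $\delta=(1-\eta)/m$ has three properties: $\delta\le\eta$; $5\delta/\eta\le\phi$; and changing $\theta$ by $\delta$ changes $\rho_\theta(\nu)$ by less than $\gamma/6$, for every $\nu$. The last property can be achieved because $\|x_h^r\|$ is one of finitely many continuous functions of $\theta\in[0,1-\eta]$.

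Let $\theta_k=k\delta$. For $k=0,\dots,m$, we construct schedules $S_k$ such that

- (a) $\Phi_{\theta_k}(S_k)\le5k\delta^2/\eta$,
- (b) $\rho_{\theta_k}(\nu_{S_k})\le\gamma/3$, and
- (c) under $\nu_{S_k}$, an edge is a defect with probability at most $(2(1-\theta_k)+\delta)/3$.

For $k=0$ the empty schedule works, since it produces $\mu_0$ and has free energy 0. Now let $S_k$ be given, with $k<m$. By (a), (c) and Claim 8,

$$\Phi_{\theta_{k+1}}(S_k)\le5(k+1)\delta^2/\eta\le\phi.$$

By (b) and the choice of $\delta$, we have $\rho_{\theta_{k+1}}(\nu_{S_k})<\gamma/2$. So Claim 7 applies with $\theta=\theta_{k+1}$. The measure $\mu_{\theta_{k+1}}$ satisfies (b) and (c) with strict inequality. Hence appending sufficiently many rounds gives $S_{k+1}$.

For $k=m$, the bound in (c) is $(2\eta+\delta)/3\le\eta$. This proves Lemma 7.

## 7 Conclusion of the Proof

**Theorem 8** *For every $\epsilon>0$ there is a $g$ such that the following holds. Let $G$ be a connected cubic graph on $n$ vertices, and let $E_0$ be an edge set such that $G-E_0$ has no cycle shorter than $g$. Then $G$ has a spanning tree with at least*

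$$(1/2-\epsilon)n+2-3|E_0|$$

*leaves. Given $G$ and $E_0$, such a tree can be found deterministically in time $O(n)$.*

*Proof:* Take the schedule $S$ from Lemma 7 for a rational $\eta\in(0,1)$ with $\eta\le\epsilon/9$. Let $t$ be its number of rounds, and choose $g\ge\max(2t+4,\,4/\epsilon)$.

Cut every edge of $E_0$ into two half-edges, and attach a separate infinite binary tree to each of them. The result is a cubic graph without cycles shorter than $g$, so all its balls of radius $t+1$ induce trees. Applying $S$ to it yields a labelling of $G$ in which every edge outside $E_0$ is a defect with probability at most $\eta$. The expected number of these defects is at most $3\eta n/2$.

Only the $O(n)$ vertices within distance $t$ of $V(G)$ affect this labelling. The random choices of one vertex can be drawn from a finite probability space that depends only on $S$. They affect a bounded number of edges, and every edge depends on the choices of a bounded number of vertices. So the method of conditional expectations finds, in time $O(n)$, a labelling with at most $3\eta n/2$ defects outside $E_0$.

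Apply Lemma 1, with $E_1$ consisting of $E_0$ and these defects. The resulting tree has at least

$$n/2+2-3|E_0|-9\eta n/2-2n/g\ \ge\ (1/2-\epsilon)n+2-3|E_0|$$

leaves. □

**Corollary 9** *For every $\epsilon\in(0,1)$ there is a $g$ such that for cubic graphs of girth at least $g$, MaxLeaf has a linear time $(1-\epsilon)$-approximation algorithm and MinCDS has a linear time $(1+\epsilon)$-approximation algorithm. For random cubic graphs, linear time algorithms achieve these ratios a.a.s.*

*Proof:* Every spanning tree has at most $n/2+1$ leaves, so every connected dominating set has at least $n/2-1$ vertices. Apply Theorem 8 with $\epsilon/2$ and $E_0=\emptyset$. The tree has at least $(1-\epsilon)(n/2+1)$ leaves, and at most $(1+\epsilon)(n/2-1)$ non-leaves.

For a random cubic graph, apply the theorem with $\epsilon/3$, and let $E_0$ consist of the edges on cycles shorter than $g$. This set can be found in linear time, and by (R1) it a.a.s. has size at most $\sqrt n$. □

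For $d$-regular graphs, counting degrees shows that a spanning tree has at most $((d-2)n+2)/(d-1)$ leaves. A first moment argument shows that $d=3$ is the only degree above 2 for which large girth forces this bound to be approached.

**Proposition 10** *For every $d\ge4$ there is an $\epsilon>0$ such that for every $g$, some connected $d$-regular graph of girth at least $g$ has no spanning tree with at least $(\frac{d-2}{d-1}-\epsilon)n$ leaves.*

*Proof:* Let $T$ be a spanning tree with $\ell\ge(\frac{d-2}{d-1}-\epsilon)n$ leaves. The sum of $d-d_T(v)$ over its non-leaves equals $(d-2)n-(d-1)\ell+2$. So all but $(d-1)\epsilon n+2$ non-leaves have degree $d$ in $T$.

Root $T$, and put the letters $O,I,N$ on the half-edges according to their meaning. There are $n-1$ letters $O$ and $n-1$ letters $I$. We count the assignments that can arise in this way, by choosing the non-leaves, the letters $O$, and the letters at the root and at the exceptional non-leaves. The non-leaves form at most a fraction $1/3+\epsilon$ of the vertices, and the entropy of $(1/3,2/3)$ is below $0.64$. So for small $\epsilon$ and large $n$, there are at most $e^{0.65n}d^n$ assignments.

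In the pairing model, a given assignment has no defects with probability

$$\frac{(n-1)!\,((d-2)n+1)!!}{(dn-1)!!}=e^{o(n)}\,d^{-n}\Big(\frac{d-2}{d}\Big)^{(d-2)n/2}\le e^{o(n)}\,d^{-n}\,2^{-n}.$$

Since $0.65<\log 2$, a.a.s. no such tree exists. The statement follows from (R1). □

We remark that Section 6 uses compactness, so we obtain no explicit bound on $g$, or on the constant in the running time, in terms of $\epsilon$. Our results also do not improve the worst case ratio for cubic graphs with many short cycles. We leave open whether Theorem 8 extends to all graphs of large girth with minimum degree at least 3.

## References

[1] S. Acquaviva and D. Bal. Full degree spanning trees in random regular graphs. arXiv:2211.05726, 2022.

[2] Á. Backhausz and B. Szegedy. On large-girth regular graphs and random processes on trees. *Random Structures Algorithms* 53, 2018.

[3] P. Bonsma. Max-leaves spanning tree is APX-hard for cubic graphs. arXiv:0912.0226, 2009.

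[4] P. Bonsma and F. Zickfeld. A 3/2-approximation algorithm for finding spanning trees with many leaves in cubic graphs. *SIAM J. Discrete Math.* 25, 2011.

[5] T. M. Cover and J. A. Thomas. *Elements of Information Theory*, 2nd edition. Wiley, 2006.

[6] W. Duckworth. Minimum connected dominating sets of random cubic graphs. *Electron. J. Combin.* 9, R7, 2002.

[7] J. R. Griggs, D. J. Kleitman and A. Shastri. Spanning trees with many leaves in cubic graphs. *J. Graph Theory* 13, 1989.

[8] A. Hoffmann-Ostenhof, K. Noguchi and K. Ozeki. On homeomorphically irreducible spanning trees in cubic graphs. *J. Graph Theory* 89, 2018.

[9] R. Holley. Free energy in a Markovian model of a lattice spin system. *Comm. Math. Phys.* 23, 1971.

[10] S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43, 2006.

[11] C. Hoppen and N. Wormald. Local algorithms, regular graphs of large girth, and random regular graphs. *Combinatorica* 38, 2018.

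[12] D. J. Kleitman and D. B. West. Spanning trees with many leaves. *SIAM J. Discrete Math.* 4, 1991.

[13] F. Krzakala and L. Zdeborová. Following Gibbs states adiabatically: the energy landscape of mean-field glassy systems. *Europhys. Lett.* 90, 2010.

[14] K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. In *FOCS*, 2024.

[15] B. D. McKay. Independent sets in regular graphs of high girth. *Ars Combin.* 23A, 1987.

[16] C. Shriver. Free energy, Gibbs measures, and Glauber dynamics for nearest-neighbor interactions on trees. arXiv:2011.00653, 2020.

[17] R. Solis-Oba, P. Bonsma and S. Lowski. A 2-approximation algorithm for finding a spanning tree with maximum number of leaves. *Algorithmica* 77, 2017.

[18] N. C. Wormald. Models of random regular graphs. In *Surveys in Combinatorics 1999*, Cambridge University Press, 1999.

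[19] L. Zdeborová and M. Mézard. Locked constraint satisfaction problems. *Phys. Rev. Lett.* 101, 2008.

[20] Z. Zhang and A. Zhang. Improved approximation algorithms for two spanning tree problems. arXiv:2612.16418, 2026.
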